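\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\Ub}{\mathrm{Ub}}
\newcommand{\eps}{\varepsilon}

\title{The Approximability of Continuous Contract Design\\ with Many Agents or Many Outcomes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how well optimal contracts can be approximated when effort is continuous and there are several agents or more than two outcomes. For quadratic costs, the answer is exactly $3/4$ in both cases. For a team with an arbitrary smooth concave production function, one convex program yields a $3/4$-approximation. For one agent and any number of outcomes, a linear contract does. In both models, every better ratio is NP-hard to achieve. For costs of degree $p\ge2$, the exact ratio is $1-(p-1)^{p-1}/p^p$.

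For teams, degree two is a sharp boundary. For $1<p<2$, no constant ratio is possible unless $\mathrm P=\mathrm{NP}$, and the best ratio with polynomially many queries is $n^{-(2-p)/(p-1)}$ up to logarithmic factors. More generally, we characterize the convex cost functions that admit a constant ratio with polynomially many queries. For one agent, polymatroid constraints are easier than general polytopes: with separable quadratic costs, a nonlinear contract achieves $4/5$, although there is no approximation scheme. With many agents and many outcomes together, the best ratio is essentially $1/n$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A principal who cannot observe effort has to pay for outcomes. Two standard models of this problem let effort vary continuously. In the team model of Holmstr\"om~\cite{Hol82}, several agents contribute to one output, and each can free-ride on the others. In multitask models~\cite{HM91}, one agent divides effort among activities, and the principal chooses which of several imperfect signals to reward.

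Most algorithmic work on these problems assumes finitely many actions, and there the difficulty depends on combinatorial structure. Teams with binary actions admit constant-factor approximations for submodular rewards~\cite{DEFK23}, but not for supermodular ones~\cite{DDPP24}. With many outcomes, a \emph{linear contract}, which pays a fixed share of the reward, can lose a factor equal to the number of actions~\cite{DRT19}.

Klimm, Lippke, and Warode~\cite{KLW26} ask which continuous costs and feasible sets allow efficient contract design. They treat one agent and two outcomes, where a contract is a single number. For quadratic costs they prove NP-hardness and give an FPTAS, and they leave richer outcome spaces open. We take up their question for contracts with many parameters: \emph{What is the best approximation ratio that an efficient algorithm can guarantee, and how does it depend on the costs?}

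Call a cost $c$ \emph{$p$-convex} if $c^{1/p}$ is convex. This covers all convex costs that are homogeneous of degree at least $p$, and their sums. Our answers involve a constant $\rho_p$, defined in Section~\ref{sec:prelim}, with
\[
\rho_p=1-\frac{(p-1)^{p-1}}{p^p}\quad\text{for }p\ge2,\qquad\text{so that }\rho_2=\frac34 .
\]

\begin{description}
\item[Teams with at least quadratic costs.] For $p\ge2$, every team with $p$-convex costs and a smooth concave reward has a $\rho_p$-approximation (Theorem~\ref{thm:team}). Efforts may be substitutes or complements, and each agent may have a multidimensional convex action set. Every better ratio is NP-hard to achieve, even for scalar efforts (Theorem~\ref{thm:teamhard}).

\item[Teams with subquadratic costs.] For $1<p<2$, the best ratio for $n$ agents with polynomially many queries is $n^{-(2-p)/(p-1)}$ up to logarithmic factors (Theorem~\ref{thm:sub}), and every constant ratio is NP-hard (Theorem~\ref{thm:subhard}). For costs proportional to an arbitrary convex function $\varphi$, polynomially many queries give a constant ratio if and only if $\varphi(x)/x^2$ is nondecreasing up to a constant factor (Theorem~\ref{thm:dichotomy}).

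\item[Many outcomes.] For one agent and every $p>1$, a linear contract earns a $\rho_p$ fraction of the optimum (Theorem~\ref{thm:linear}), and no efficient algorithm guarantees more unless $\mathrm P=\mathrm{NP}$ (Theorem~\ref{thm:outhard}). For separable quadratic costs over polymatroids, the setting of~\cite{KLW26}, this barrier can be broken. We achieve $4/5$ (Theorem~\ref{thm:poly}) and rule out an approximation scheme (Theorem~\ref{thm:apx}). We do not determine the exact ratio in this last setting. Finally, many agents together with many outcomes cost a factor of essentially $n$ (Theorem~\ref{thm:both}).
\end{description}

Table~\ref{tab} summarizes the quadratic case. Convexity of the costs does not by itself make these problems approximable. What matters for teams is convexity of their square roots. Once it holds, a team of any size has the same worst-case ratio as a single agent with a single costly activity.

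\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
 & two outcomes & many outcomes\\
\midrule
one agent, polymatroid & FPTAS~\cite{KLW26} & at least $4/5$, no PTAS\\
one agent, polytope & FPTAS~\cite{KLW26} & exactly $3/4$\\
$n$ agents & exactly $3/4$ & $n^{-1+o(1)}$\\
\bottomrule
\end{tabular}
\caption{Best polynomial-time ratios for separable quadratic costs.}\label{tab}
\end{table}

\paragraph{Techniques.} We first bound the payment needed to induce an effort profile $x$ by $p\,N(x)^2$, where $N(x)=\sum_i\sqrt{c_i(x_i)}$. Reward minus this bound is a relaxation of the principal's problem, and it is concave when $p\ge2$. Its maximizer usually cannot be implemented at that price. We give explicit shares under which the agents choose some other profile, and we bound the reward lost through a variational inequality.

The gap of the relaxation comes from reward that the agents would produce at no cost, and for which a linear contract pays anyway. Our tight reductions hide a way to avoid this payment behind an NP-hard problem. In a team, the principal must find helpers who enable production without also enabling free reward. With many outcomes, the principal must find signals that effort produces and that cannot be faked cheaply. Over polymatroids, the agent's rent obeys an additional convex constraint, which gives a stronger relaxation.

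\paragraph{Related work.} The closest work on teams is by Zuo. In~\cite{Zuo24}, he solves the team problem by convex programming for a class of separable production functions. In~\cite{Zuo26}, he treats homogeneous production functions. There he uses the potential of Lemma~\ref{lem:foc}, derives the merged cost $N^2$ and shares proportional to $\sqrt{c_i}$, and obtains approximation guarantees and a partial tractability boundary for the homogeneous case. He also observes that linear pay for individually observed activities costs exactly $p$ times a homogeneous cost. We build on these ideas. Our contributions are the guarantee for arbitrary concave rewards with capacity constraints, the matching lower bounds, and the results for many outcomes. Square roots of costs also appear in the algorithm of~\cite{DEFK23} for binary actions. Dasaratha, Golub, and Shah~\cite{DGS24} give first-order conditions for optimal team contracts.

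For one agent, Bose, Pal, and Sappington~\cite{BPS11} evaluate linear contracts in parametric families, and Balmaceda et al.~\cite{BBCS16} bound the welfare loss with finitely many effort levels. With finitely many actions, hardness of improving on linear contracts is known for private types~\cite{CMG21}. Mixing a contract with a linear one, as in Theorem~\ref{thm:poly}, goes back to~\cite{DRT21}. The segment argument in Lemma~\ref{lem:foc} is that of the share bound in~\cite{KLW26}. For $p\ge2$, the number $1/\rho_p$ is given by Roughgarden's formula for the price of anarchy with latencies of degree $1/(p-1)$~\cite{Rou03}, and Lemma~\ref{lem:shares} resembles the proof of Correa, Schulz, and Stier-Moses~\cite{CSS04}. Our query lower bound hides a random set, as in~\cite{FMV11}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Actions and costs.} Agent $i\in[n]$ chooses $x_i$ from a compact convex set $K_i\subseteq\R^{d_i}_{\ge0}$ that contains $0$. Its cost $c_i$ is continuous and convex, with $c_i(0)=0$ and $c_i>0$ elsewhere. In particular, every cost is $1$-convex. Write $K:=\prod_iK_i$ and $N(x):=\sum_i\sqrt{c_i(x_i)}$. All parties are risk-neutral, and payments are nonnegative.

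\paragraph{Team model.} The expected reward $f\colon K\to\R_{\ge0}$ is concave, nondecreasing, and continuously differentiable. The project yields a reward $\bar r\ge\max f$ with probability $f(x)/\bar r$, and nothing otherwise. A contract is a vector $\alpha\in\R^n_{\ge0}$ of shares. Agent $i$ has utility $\alpha_if(x)-c_i(x_i)$, and the principal has utility $(1-\sum_i\alpha_i)f(x)$. Paying for failure does not help. Indeed, replacing payments $t_{i0}$ for failure and $t_{i1}$ for success by the share $\max\{0,t_{i1}-t_{i0}\}/\bar r$ preserves best responses and does not increase payments. An \emph{equilibrium} is a pure Nash equilibrium.

\paragraph{Many-outcome model.} Outcome $j\in\{0,\dots,k\}$ has reward $r_j\ge0$ and probability $q_j(x)$, which is affine in $x$. The expected reward is $r(x):=\sum_jr_jq_j(x)$. For one agent, a contract is a vector $t\in\R^{k+1}_{\ge0}$ with expected payment $T_t(x):=\sum_jt_jq_j(x)$. The agent maximizes $T_t-c$, and the principal receives $r-T_t$. The contract is linear if $t_j=\alpha r_j$ for all $j$. With several agents, each receives its own payment vector.

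In both models, $\OPT$ is the supremum of the principal's utility over all contracts and their equilibria.

\paragraph{Computation.} Each of our algorithms maximizes one concave function over a convex set by the ellipsoid method~\cite{GLS88}, \cite[Thm.~2.4]{Bub15}. We assume separation oracles and inner and outer radii for the sets $K_i$, and oracles for values and bounded subgradients of $-f$ and $c_i^{1/p}$. As in~\cite{KLW26}, we count oracle calls and exact real operations, including roots. A \emph{$\rho$-approximation} receives $\delta>0$ and returns a contract such that \emph{every} equilibrium gives the principal at least $\rho\,\OPT-\delta$. Its running time is polynomial in the dimension, in $\log(1/\delta)$, and in the logarithms of the given bounds.

Our lower bounds hold even if the principal selects the equilibrium. The hardness results concern explicit rational instances with costs that are sums of $p$-th powers. On these instances, the utility of a given contract can be estimated by convex optimization. So hardness of approximating $\OPT$ implies hardness of finding an approximately optimal contract.

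\paragraph{Warm-up: one dimension.} Fix $p>1$. Let $\mathcal R$ be the set of nonzero functions $R\colon\R_{\ge0}\to\R_{\ge0}$ that are continuous, concave, nondecreasing, and eventually constant. An agent with reward $R(y)$ and cost $y^p$ responds to the share $\alpha$ with the unique maximizer $y_R(\alpha)$ of $\alpha R(y)-y^p$. Define
\[
\Lin(R):=\sup_{\alpha\in[0,1]}(1-\alpha)R(y_R(\alpha)),\qquad
\Ub(R):=\max_{y\ge0}\bigl(R(y)-py^p\bigr),\qquad
\rho_p:=\inf_{R\in\mathcal R}\frac{\Lin(R)}{\Ub(R)} .
\]
For example, let $p=2$ and $R(y)=1+2\min\{y,1\}$. Then $y_R(\alpha)=\alpha$, so $\Lin(R)=9/8$, while $\Ub(R)=3/2$. This example is the worst one. Put
\[
\kappa_p:=(1-1/p)^{p-1},\qquad\theta_p:=\kappa_p/p .
\]

\begin{proposition}\label{prop:rho}
For every $p>1$, we have $\rho_p\ge1-\theta_p$. Equality holds for $p\ge2$.
\end{proposition}

The proof is in Appendix~\ref{app:team}.

\section{Teams with at least quadratic costs}\label{sec:team}

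We describe the equilibria of a contract, bound the payments, and then turn any effort profile into shares. The proofs for this section are in Appendix~\ref{app:team}.

For a contract $\alpha$, let $K^\alpha$ be the set of $x\in K$ with $x_i=0$ whenever $\alpha_i=0$, and let
\[
\Phi_\alpha(x):=f(x)-\sum_{i:\,\alpha_i>0}\frac{c_i(x_i)}{\alpha_i}\qquad\text{for }x\in K^\alpha .
\]

\begin{lemma}\label{lem:foc}
The equilibria of $\alpha$ are exactly the maximizers of $\Phi_\alpha$. If the costs are $p$-convex, $p\ge1$, and $g_i:=c_i^{1/p}$, then every maximizer $x$ and every $z\in K^\alpha$ satisfy
\begin{equation}\label{eq:foc}
f(z)-f(x)\le\sum_{i:\,\alpha_i>0}\frac p{\alpha_i}\,g_i(x_i)^{p-1}\bigl(g_i(z_i)-g_i(x_i)\bigr).
\end{equation}
\end{lemma}

Comparing an equilibrium with $z=0$ shows that incentives are expensive.

\begin{lemma}\label{lem:upper}
For $p$-convex costs, $p\ge1$, the principal's utility at an equilibrium $x$ is at most $f(x)-pN(x)^2$.
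\end{lemma}

Comparing it with a target profile gives a converse.

\begin{lemma}\label{lem:shares}
Let the costs be $p$-convex, $p>1$, and let $z\in K$ satisfy $f(z)>pN(z)^2$. Under the shares
\[
\alpha_i:=\sqrt{\kappa_p\,c_i(z_i)/f(z)},
\]
every equilibrium gives the principal at least $(1-\theta_p)\bigl(f(z)-pN(z)^2\bigr)$.
\end{lemma}

These two lemmas use only that $f$ is continuous, concave, and nonnegative, and that the equilibrium maximizes $\Phi_\alpha$. They therefore hold for nonsmooth rewards under this equilibrium selection, and for a single agent without it. Some such condition is needed, since rewards like $\min_ix_i$ have further equilibria with much stronger incentives~\cite{LM93}.

For $p\ge2$, each $\sqrt{c_i}$ is convex, so $f-pN^2$ is concave. The algorithm maximizes this function and applies Lemma~\ref{lem:shares}.

\begin{theorem}\label{thm:team}
For every $p\ge2$, teams with $p$-convex costs admit a $\rho_p$-approximation.
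\end{theorem}

The ratio cannot be improved. Our reduction from 3-SAT has one main agent, and one helper of negligible cost for each literal. Production requires a working helper in every clause. If two opposite helpers both work, the main agent can free-ride on them. The principal avoids this exactly when the formula is satisfiable.

\begin{theorem}\label{thm:teamhard}
For all $p>1$ and $\eps>0$, it is NP-hard to approximate $\OPT$ for teams within the ratio $\rho_p+\eps$. This holds for scalar efforts with costs $\beta_ix_i^p$.
\end{theorem}

\section{Teams with subquadratic costs}\label{sec:sub}

For $p<2$, the term $N^2$ favors profiles in which few agents work, so the principal has to select a small team. We measure the resulting loss by the number of value and gradient queries to $f$, and then by computational hardness. The proofs are in Appendix~\ref{app:sub}.

\begin{theorem}\label{thm:sub}
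Fix $1<p<2$ and let $\gamma:=(2-p)/(p-1)$. Teams with $p$-convex costs admit an $\Omega(n^{-\gamma})$-approximation. Every randomized algorithm with polynomially many queries has expected ratio $O\bigl((\log^2n/n)^{\gamma}\bigr)$ on some instance with identical scalar costs $\beta x_i^p$.
\end{theorem}

\begin{theorem}\label{thm:subhard}
For $1<p<2$, it is NP-hard to approximate $\OPT$ for teams within any constant ratio. This holds for scalar efforts with costs $\beta_ix_i^p$.
\end{theorem}

The boundary at degree two is not special to powers. Fix a convex function $\varphi\colon\R_{\ge0}\to\R_{\ge0}$ that vanishes exactly at $0$. A \emph{$\varphi$-team} has intervals $K_i=[0,u_i]$ and costs $c_i=\beta_i\varphi$ with $\beta_i>0$. Let
\[
A(\varphi):=\sup_{0<v\le u}\frac{\varphi(v)/v^2}{\varphi(u)/u^2}\ \in[1,\infty].
\]

\begin{theorem}\label{thm:dichotomy}
A constant ratio for $\varphi$-teams can be achieved with polynomially many queries if and only if $A(\varphi)<\infty$. In that case, the ratio $1/(16A(\varphi))$ is achievable.
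\end{theorem}

\section{Many outcomes}\label{sec:out}

We now let the principal condition payments on many outcomes, first for a single agent. The proofs are in Appendix~\ref{app:out}.

\subsection{General action sets}

Additional outcomes never reduce the payment below $p\,c(x)$, so the analysis of Section~\ref{sec:team} still applies.

\begin{theorem}\label{thm:linear}
For one agent with a $p$-convex cost, $p>1$, and any number of outcomes, the best linear contract earns at least $\rho_p\OPT$. Moreover, there is a $(1-\theta_p)$-approximation that returns a linear contract.
\end{theorem}

For $p\ge2$ the two ratios agree. For $p<2$, the best linear contract can be approached with the schemes of~\cite[Section~5]{KLW26}. So the next theorem says that, in the worst case, an efficient algorithm gains nothing from looking beyond linear contracts.

\begin{theorem}\label{thm:outhard}
For all $p>1$ and $\eps>0$, it is NP-hard to approximate $\OPT$ for one agent with many outcomes within the ratio $\rho_p+\eps$. This holds for explicit polytopes $K$ and costs $\sum_e\beta_ex_e^p$.
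\end{theorem}

\subsection{Polymatroids}

Let $c(x)=\frac12\|x\|^2$ for the inner product $\langle x,z\rangle:=\sum_e\beta_ex_ez_e$ with $\beta_e>0$. Suppose that $K$ is \emph{down-closed}, that is, $0\le z\le x\in K$ implies $z\in K$. Independence polyhedra of polymatroids have this property.

Linear contracts can still be limited to $3/4$. Take $(w,y)\in[0,1]^2$ with reward $w+2y$, cost $y^2+\beta w^2$, and one outcome for each activity. As $\beta\to0$, the optimum tends to $3/2$, and the best linear contract tends to $9/8$. To do better, we solve the convex program
\begin{equation}\label{eq:program}
\max_{x\in K,\ t\ge0,\ \omega}\ r(x)-\|x\|^2-\omega
\qquad\text{subject to}\qquad
0\le T_t(z)-\langle x,z\rangle\le\omega\quad\text{for all }z\in K .
\end{equation}
The variable $\omega$ stands for the payment in excess of $2c(x)$. We then mix the resulting contract with a linear one.

\begin{theorem}\label{thm:poly}
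For one agent with separable quadratic costs and any number of outcomes, there is a $4/5$-approximation over rational polymatroids given by a value oracle, and over explicit down-closed rational polytopes.
\end{theorem}

The FPTAS for two outcomes does not extend to this setting.

\begin{theorem}\label{thm:apx}
There is $\eps>0$ such that it is NP-hard to approximate $\OPT$ within the ratio $1-\eps$ for one agent with separable quadratic costs and many outcomes, even over partition polymatroids.
\end{theorem}

\subsection{Many agents and many outcomes}

With several agents, a signal that rewards one agent also pays that agent for the work of others.

\begin{theorem}\label{thm:both}
For $n$ agents with $2$-convex costs in the many-outcome model, there is a $3/(4n)$-approximation. Unless $\mathrm{NP}=\mathrm{ZPP}$, no polynomial-time algorithm achieves the ratio $n^{-1+\eps}$ for any $\eps>0$, even for scalar efforts with costs $x_i^2/2$.
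\end{theorem}

\section{Conclusion and open problems}

For costs of degree at least two, one constant from a one-dimensional problem governs both teams and many outcomes. Below degree two, the models separate: a single agent keeps a constant ratio, and teams do not.

The main gap we leave concerns separable quadratic costs over polymatroids, where the best ratio lies in $[4/5,1)$. We also have no closed form for $\rho_p$ when $p<2$, and the polynomial lower bound of Theorem~\ref{thm:sub} is proved only for queries. Nonconcave rewards and risk-averse agents are further natural directions.

\appendix

\section{Omitted proofs for Sections~\ref{sec:prelim} and~\ref{sec:team}}\label{app:team}

We use the following inequality twice. For real $a,b$ and $\theta\in(0,1)$,
\begin{equation}\label{eq:square}
(a-b)^2\ge(1-\theta)\bigl(a^2-b^2/\theta\bigr),
\end{equation}
because the difference of the two sides is $(\theta a-b)^2/\theta$. A point is \emph{$\eps$-optimal} for a function if its value is within $\eps$ of the maximum.

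\subsection{The algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:foc}]
An agent with share $0$ has the unique best response $0$. For any other agent, a unilateral deviation changes its utility by $\alpha_i$ times the change in $\Phi_\alpha$. So maximizers are equilibria. Conversely, let $x$ be an equilibrium and $z\in K^\alpha$. If $\alpha_i>0$, then small deviations toward $z_i$ and convexity of $c_i$ give
\[
\nabla_if(x)^\top(z_i-x_i)\le\bigl(c_i(z_i)-c_i(x_i)\bigr)/\alpha_i .
\]
Summing and using concavity of $f$ gives $\Phi_\alpha(z)\le\Phi_\alpha(x)$.

Now let $x$ be a maximizer and $s\in(0,1]$. At $x+s(z-x)$, the reward is at least $f(x)+s(f(z)-f(x))$, and the cost of agent $i$ is at most $\bigl(g_i(x_i)+s(g_i(z_i)-g_i(x_i))\bigr)^p$. Insert these bounds into $\Phi_\alpha(x+s(z-x))\le\Phi_\alpha(x)$, divide by $s$, and let $s\to0$. This gives \eqref{eq:foc}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
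Inequality \eqref{eq:foc} with $z=0$ gives $p\sum_ic_i(x_i)/\alpha_i\le f(x)-f(0)\le f(x)$, where the sum runs over paid agents. The others have cost $0$. By Cauchy--Schwarz,
\[
pN(x)^2\le\Bigl(\sum_i\alpha_i\Bigr)\,p\sum_i\frac{c_i(x_i)}{\alpha_i}\le\Bigl(\sum_i\alpha_i\Bigr)f(x).
\]
The right-hand side is the total payment.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shares}]
Put $a:=\sqrt{f(z)}$ and $b:=\sqrt{\kappa_p}\,N(z)$. The shares sum to $b/a<1$, and $z\in K^\alpha$. For $h\ge0$, the function $g\mapsto pg^{p-1}(h-g)$ on $\R_{\ge0}$ is largest at $g=(1-1/p)h$, where it equals $\kappa_ph^p$. So \eqref{eq:foc} gives, for every equilibrium $x$,
\[
f(z)-f(x)\le\kappa_p\sum_{i:\,\alpha_i>0}\frac{c_i(z_i)}{\alpha_i}=ab .
\]
The principal receives at least $(1-b/a)(a^2-ab)=(a-b)^2$. Apply \eqref{eq:square} with $\theta=\theta_p$ and note that $b^2/\theta_p=pN(z)^2$.
\end{proof}

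\begin{proof}[Proof of Proposition~\ref{prop:rho}]
Lemma~\ref{lem:shares} for one agent with reward $R$ and cost $y^p$ gives $\Lin(R)\ge(1-\theta_p)\Ub(R)$.

Let $p\ge2$, $d:=1/(p-1)\le1$, $\theta:=\theta_p$, and $M:=(p-1)p^{-d}$. Then $p\theta^d=M$. Let $b:=M\bigl((1-\theta)d/\theta-1\bigr)$, which is nonnegative because $p\theta\le1$, and let $R(y):=b+p\min\{y,1\}$. The maximum defining $\Ub(R)$ is attained at $y=p^{-d}$ and equals $b+M$. Moreover, $y_R(\alpha)=\alpha^d$, so the share $\alpha$ earns $(1-\alpha)(b+p\alpha^d)$. This function is concave, as $d\le1$. Its derivative at $\theta$ is $-(b+M)+(1-\theta)dM/\theta=0$. Hence $\Lin(R)=(1-\theta)(b+M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:team}]
Each $\sqrt{c_i}=(c_i^{1/p})^{p/2}$ is convex and nonnegative, so $N^2$ is convex. Its subgradients follow from those of the $c_i^{1/p}$ by the chain rule. Compute a $\delta$-optimal point $z$ for $f-pN^2$. By Lemma~\ref{lem:upper}, its value is at least $\OPT-\delta$. If the value is positive, return the shares of Lemma~\ref{lem:shares}. Otherwise $\OPT\le\delta$, and the zero contract suffices. Proposition~\ref{prop:rho} identifies the ratio.
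\end{proof}

\subsection{Tools for the reductions}\label{app:tools}

\begin{lemma}\label{lem:stable}
For $R\in\mathcal R$ and $\eta>0$ there is $\eps_0>0$ with the following property. If $\alpha\in[0,1]$, $\Lambda\ge0$, and $y\ge0$ is $\eps_0$-optimal for $\alpha\min\{R(y),\Lambda\}-y^p$, then $(1-\alpha)\min\{R(y),\Lambda\}\le\Lin(R)+\eta$.
\end{lemma}

\begin{proof}
We may assume $\Lambda\le\max R$, and nearly optimal $y$ are bounded. If the claim fails, compactness gives $\alpha$, $\Lambda$, and an exact maximizer $y$ with $(1-\alpha)\min\{R(y),\Lambda\}>\Lin(R)$. Then $y>y':=y_R(\alpha)$. As $R$ is nondecreasing and $y'$ is the unique maximizer without the cap,
\[
\alpha\bigl(\min\{R(y),\Lambda\}-\min\{R(y'),\Lambda\}\bigr)\le\alpha\bigl(R(y)-R(y')\bigr)<y^p-y'^p .
\]
This contradicts the optimality of $y$.
\end{proof}

\paragraph{A fixed hard instance.} Fix $p>1$ and a ratio $\rho>\rho_p$. Choose $R\in\mathcal R$ with $\Lin(R)<\rho\,\Ub(R)$. It is a uniform limit of functions in $\mathcal R$ that are minima of finitely many affine functions with nonnegative rational coefficients. A sufficiently close one satisfies the same strict inequality, by Lemma~\ref{lem:stable}. So assume that $R$ has this form. Let it equal its maximum $L$ on $[Y,\infty)$, with $Y>0$ rational. Choose a rational $y^*\in(0,Y]$ with
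\begin{equation}\label{eq:gap}
\Lin(R)<\rho\,u^*,\qquad\text{where }u^*:=R(y^*)-p(y^*)^p>0 .
\end{equation}
All these data are constants. To prove hardness of the ratio $\rho$, it suffices to give, for every constant $\eta>0$, a reduction with $\OPT\ge u^*-\eta$ on yes-instances and $\OPT\le\Lin(R)+2\eta$ on no-instances.

\paragraph{Smoothing.} For $\zeta>0$ and a vector $v$, let
\[
\mathrm{smin}_\zeta(v):=\min\Bigl\{\lambda^\top v+\zeta\|\lambda\|_2^2:\ \lambda\ge0,\ \sum_j\lambda_j=1\Bigr\}.
\]
This function is concave and nondecreasing, and it lies between $\min_jv_j$ and $\min_jv_j+\zeta$. It is continuously differentiable, with the unique minimizer $\lambda$ as its gradient, and it is computable in polynomial time.

Let $h$ be a formula of bounded depth, built from variables and nonnegative constants by minima and nonnegative linear combinations, with $h(0)=0$. Replace every minimum by $\mathrm{smin}_\zeta$ and subtract the value at $0$. For a suitable $\zeta$ of polynomial encoding length, this gives a valid team reward $f$ with $|f-h|\le\eps$. We call $f$ an \emph{$\eps$-smoothing} of $h$.

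\subsection{Hardness}

\begin{proof}[Proof of Theorem~\ref{thm:teamhard}]
Use the data of \eqref{eq:gap}, let $a:=R(y^*)/y^*$, and let $\eps>0$ now denote a small constant, to be chosen in terms of $\eta$. Consider a 3-CNF formula with $m$ variables. The main agent chooses $y\in[0,Y]$ at cost $y^p$. For each literal $\ell$, a helper chooses $z_\ell\in[0,1]$ at cost $(\eps/m)^2z_\ell^p$. Let
\[
P(z):=\min_{\text{clauses }C}\ \sum_{\ell\in C}z_\ell,\qquad G(z):=\sum_{\text{variables }v}\min\{z_v,z_{\neg v}\}.
\]
The reward $f$ is an $\eps$-smoothing of
\[
h(y,z):=\min\bigl\{R(y),\ ay+3L\,G(z),\ L\,P(z)\bigr\}.
\]

Suppose that the formula is unsatisfiable. Then $3G(z)\ge P(z)$ for all $z$. Otherwise the literals with $z_\ell\ge P(z)/3$ would meet every clause and contain no opposite pair. Hence $h(y,z)=\min\{R(y),LP(z)\}$. Consider an equilibrium $(y,z)$ with positive utility, and let $\alpha\le1$ be the main agent's share. Then $y$ is $2\eps$-optimal for $\alpha\min\{R(y),LP(z)\}-y^p$. For small $\eps$, Lemma~\ref{lem:stable} bounds the utility by $(1-\alpha)f(y,z)\le\Lin(R)+\eta+\eps$.

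Suppose that the formula is satisfiable, and fix a satisfying assignment. Give each true literal the share $\eps/m$, each false literal the share $0$, and the main agent the share $\alpha_0:=p(y^*)^p/R(y^*)$. The function $\psi(y):=ay-y^p/\alpha_0$ has the unique maximizer $y^*$. On $K^\alpha$ we have $G=0$, so $\Phi_\alpha(y,z)\le\psi(y)+\eps$. At $y^*$ and the indicator vector of the true literals, $h$ equals $R(y^*)=ay^*$, and the helpers lower $\Phi_\alpha$ by $\eps$. So every equilibrium $(y,z)$ has $\Phi_\alpha(y,z)\ge\psi(y^*)-2\eps$. This implies
\[
\psi(y)\ge\psi(y^*)-3\eps\qquad\text{and}\qquad f(y,z)\ge\psi(y^*)-2\eps+y^p/\alpha_0 .
\]
As $\eps\to0$, the first inequality forces $y\to y^*$, uniformly in the formula. The second then gives $f(y,z)\ge R(y^*)-o(1)$. The utility $(1-\alpha_0-\eps)f(y,z)$ is therefore at least $u^*-\eta$ for small $\eps$.
\end{proof}

\section{Omitted proofs for Section~\ref{sec:sub}}\label{app:sub}

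\subsection{Algorithms}

\begin{lemma}\label{lem:half}
For every $z\in K$, there is an explicit contract under which every equilibrium gives the principal at least $\frac12\bigl(f(z)-2N(z)^2\bigr)$.
\end{lemma}

\begin{proof}
If $z=0$, use the zero contract. Otherwise let $\alpha_i:=\sqrt{c_i(z_i)}/(2N(z))$. These shares sum to $1/2$, and every equilibrium $x$ satisfies $f(x)\ge\Phi_\alpha(x)\ge\Phi_\alpha(z)=f(z)-2N(z)^2$.
\end{proof}

\begin{lemma}\label{lem:surrogate}
Let $D$ be a convex function given by an oracle, and let $s\in(0,1]$. Suppose that $D(x)\le N(x)^2$ and $N(sx)^2\le sD(x)/2$ for all $x\in K$. Then there is an $s/2$-approximation.
\end{lemma}

\begin{proof}
Compute a $\delta$-optimal point $x$ for $f-D$. By Lemma~\ref{lem:upper} with $p=1$, its value is at least $\OPT-\delta$. Concavity and $f(0)\ge0$ give $f(sx)\ge sf(x)$, so $f(sx)-2N(sx)^2\ge s(f(x)-D(x))$. Apply Lemma~\ref{lem:half} to $sx$.
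\end{proof}

\subsection{The query lower bound}

\begin{lemma}\label{lem:query}
Let $n$ be even, let $1\le k\le n$, and let $u,v>0$ satisfy $n\varphi(v)/v\ge64k\varphi(u)/u$. For every randomized algorithm with $q$ queries, there is a $\varphi$-team of $n$ identical agents on which its expected ratio is at most $32nv/(ku)+(q+1)e^{-k/8}$.
\end{lemma}

\begin{proof}
Every agent has the action set $[0,u]$ and the cost $\beta\varphi$, where $\beta:=u/(16k\varphi(u))$. For a $k$-element set $S\subseteq[n]$, let
\[
W_0:=\Bigl\{w\in[0,1]^n:\sum_iw_i\ge n/2\Bigr\},\qquad W_S:=\Bigl\{w\in W_0:\sum_{i\in S}w_i\ge k/4\Bigr\}.
\]
Let $f_0(x)$ and $f_S(x)$ be the minima of $w^\top x+v\|w-\frac12\mathbf 1\|_2^2$ over $W_0$ and $W_S$, respectively. Both are valid rewards that vanish at $0$, and the gradient of each is its unique minimizer.

We first bound the optimum for $f_S$. At $z=u\mathbf 1_S$, we have $f_S(z)\ge ku/4$ and $N(z)^2=ku/16$. So $\OPT\ge ku/16$ by Lemma~\ref{lem:half}.

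Next we show that
\begin{equation}\label{eq:small}
f_0(x)-N(x)^2/2\le nv\qquad\text{for all }x .
\end{equation}
Let $s$ be the $(n/2)$-th smallest coordinate of $x$. The indicator vector of the $n/2$ smallest coordinates gives $f_0(x)\le ns/2+nv/4$. This proves \eqref{eq:small} if $s\le v$. If $s>v$, convexity gives $\beta\varphi(s)\ge s\beta\varphi(v)/v\ge4s/n$. The other $n/2$ coordinates then give $N(x)^2/2\ge n^2\beta\varphi(s)/8\ge ns/2$, and \eqref{eq:small} follows again.

Now fix the random choices of the algorithm, run it on $f_0$, and let $\alpha$ be its output. Let $x^\circ$ maximize $\Phi_{2\alpha}$ for the reward $f_0$. Draw $S$ uniformly at random. For a fixed point $x$, Hoeffding's inequality for sampling without replacement~\cite{Hoe63} shows that $\nabla f_0(x)\in W_S$ except with probability at most $e^{-k/8}$. In that case, $f_S$ and $f_0$ have the same value and gradient at $x$. So, except with probability at most $(q+1)e^{-k/8}$, they agree in this sense at all queries and at $x^\circ$.

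Assume this event. The algorithm then also outputs $\alpha$ on $f_S$. We may assume $\sum_i\alpha_i\le1$, as otherwise the utility is at most $0$. By the first-order conditions, $x^\circ$ also maximizes $\Phi_{2\alpha}$ for $f_S$. By Cauchy--Schwarz and \eqref{eq:small}, the maximum is at most $f_0(x^\circ)-N(x^\circ)^2/2\le nv$. Every equilibrium $x$ of $\alpha$ for $f_S$ has $\Phi_\alpha(x)\ge\Phi_\alpha(0)=0$, so
\[
f_S(x)=2\Phi_{2\alpha}(x)-\Phi_\alpha(x)\le2nv .
\]
The ratio is thus at most $32nv/(ku)$ on this event, and at most $1$ otherwise. Averaging over $S$ and the random choices completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Let $g_i:=c_i^{1/p}$ and $D(x):=\bigl(\sum_ig_i(x_i)\bigr)^p$, which is convex. As $p/2<1$, we have $D\le N^2\le n^{2-p}D$. Convexity of the $g_i$ gives $D(sx)\le s^pD(x)$ for $s\le1$. So Lemma~\ref{lem:surrogate} applies with $s:=(2n^{2-p})^{-1/(p-1)}$.

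For the lower bound, apply Lemma~\ref{lem:query} with $\varphi(x)=x^p$, $u=1$, $k=\lceil\log^2n\rceil$, and $v=(64k/n)^{1/(p-1)}$. Then $nv/k=O((k/n)^\gamma)$, and $e^{-k/8}$ is superpolynomially small. For odd $n$, add an agent that does not affect the reward.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Let $A:=A(\varphi)<\infty$. The function $\mu(x):=\inf_{y\ge x}\sqrt{\varphi(y)}/y$ is nondecreasing, so $\psi(x):=\int_0^x\mu$ is convex. Moreover,
\[
\psi(x)\le x\mu(x)\le\sqrt{\varphi(x)}\qquad\text{and}\qquad\psi(2x)\ge x\mu(x)\ge\sqrt{\varphi(x)/A}.
\]
So $D(x):=\bigl(\sum_i\sqrt{\beta_i}\,\psi(x_i)\bigr)^2$ is convex and at most $N(x)^2$, and evaluating it needs no query to $f$. For $s\le1/2$, we have $N(sx)^2\le A\,D(2sx)\le4As^2D(x)$. Lemma~\ref{lem:surrogate} with $s=1/(8A)$ gives the ratio $1/(16A)$.

Let $A(\varphi)=\infty$, and let $B>1$ be arbitrary. Choose $v<u$ with $\varphi(v)/v^2\ge B\varphi(u)/u^2$. Convexity gives $\varphi(v)/v\le\varphi(u)/u$, so $u/(Bv)\ge1$. Choose an even integer $m$ between $64u/(Bv)$ and $128u/(Bv)$. Lemma~\ref{lem:query} applies with $n=mk$ for every $k$, and it bounds the ratio by $4096/B+(q+1)e^{-k/8}$. For polynomial $q$, the second term vanishes as $k\to\infty$.
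\end{proof}

\subsection{NP-hardness}

A Label Cover instance has a bipartite graph $(U\cup V,E)$ without isolated vertices, an alphabet $\Sigma$, and maps $\pi_e\colon\Sigma\to\Sigma$ for $e\in E$. A labeling of the vertices satisfies $e=uv$ if $\pi_e$ maps the label of $u\in U$ to the label of $v\in V$. For every $\sigma>0$ there is an alphabet for which it is NP-hard to distinguish two cases~\cite{ALMSS98,Raz98}. In a yes-instance, some labeling satisfies all edges. In a no-instance, every labeling satisfies at most a $\sigma$ fraction of them. We write $\E$ for the average over the edges $e=uv$.

\begin{proof}[Proof of Theorem~\ref{thm:subhard}]
For every vertex $v\in U\cup V$ and label $a$, an agent chooses $x_{v,a}\in[0,1]$ at cost $\bigl(\deg(v)/(4|E|)\bigr)^2x_{v,a}^p$. Then
\[
4N(x)=\E\Bigl[\sum_ax_{u,a}^{p/2}+\sum_bx_{v,b}^{p/2}\Bigr].
\]
For a constant $\eps\le1/10$, the reward $f$ is an $\eps$-smoothing of
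\[
h(x):=\E\min\Bigl\{1,\ \sum_b\min\Bigl\{x_{v,b},\sum_{a:\,\pi_e(a)=b}x_{u,a}\Bigr\}\Bigr\}.
\]
In a yes-instance, the indicator vector of a satisfying labeling has $h=1$ and $N=1/2$. So $\OPT\ge1/5$ by Lemma~\ref{lem:half}.

In a no-instance, let $x$ be an equilibrium with positive utility. Lemma~\ref{lem:upper} gives $N(x)^2\le f(x)\le4$, so $4N(x)\le8$. Let $\tau\in(0,1)$, and set all coordinates below $\tau$ to zero. This lowers $h$ by at most $8\tau^{1-p/2}$. The remaining labels form lists $L_v$ with $\E[|L_u|+|L_v|]\le8\tau^{-p/2}$. So at most a fraction $8\tau^{-p/2}/\ell$ of the edges has an endpoint with more than $\ell$ labels. A random choice from the lists satisfies each other edge that still contributes to $h$ with probability at least $\ell^{-2}$. These edges therefore form a fraction of at most $\sigma\ell^2$, and
\[
f(x)\le\eps+8\tau^{1-p/2}+8\tau^{-p/2}/\ell+\sigma\ell^2 .
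\]
Since $p<2$, choosing $\eps$, $\tau$, $\ell$, and $\sigma$ in this order makes the bound an arbitrarily small constant.
\end{proof}

\section{Omitted proofs for Section~\ref{sec:out}}\label{app:out}

\subsection{Linear contracts}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $x$ be a best response to a contract $t$. Inequality \eqref{eq:foc} for the reward $T_t$, the share $1$, and $z=0$ gives $T_t(x)\ge T_t(0)+p\,c(x)\ge p\,c(x)$. Hence
\begin{equation}\label{eq:ub}
\OPT\le\max_{x\in K}\bigl(r(x)-p\,c(x)\bigr).
\end{equation}
The right-hand side is a convex program. Lemma~\ref{lem:shares} with $n=1$ and $f=r$ turns a $\delta$-optimal solution into a linear contract, which gives the algorithm.

For the ratio $\rho_p$, assume that $r$ does not vanish on $K$, and let $R(y):=\max\{r(x):x\in K,\ c(x)^{1/p}\le y\}$. This function is concave because $c^{1/p}$ is convex, and it is continuous at $0$ by compactness. So $R\in\mathcal R$. The right-hand side of \eqref{eq:ub} equals $\Ub(R)$. Also $\max_x(\alpha r(x)-c(x))=\max_y(\alpha R(y)-y^p)$, so every best response $x$ to the share $\alpha$ has $c(x)^{1/p}=y_R(\alpha)$ and $r(x)=R(y_R(\alpha))$. The best linear contract thus earns $\Lin(R)\ge\rho_p\Ub(R)$.
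\end{proof}

\subsection{Hardness for polytopes}

The remaining reductions share one format. Outcome $0$ has reward $0$. Every other outcome $j$ has probability $h_j(x)/M$, where $h_j\ge0$ is linear and $\sum_jh_j\le H$ on $K$. One of these outcomes is \emph{success}, with reward $M$ and $h_j=r$. The others are \emph{signals}, with reward $0$. We write the payment for outcome $j\ne0$ as $M$ times a \emph{rate}, so that it contributes the rate times $h_j(x)$ to the expected payment.

Let $L\ge\max_Kr$ and $M\ge2H\max\{1,L/\eps\}$. Outcome $0$ then has probability at least $1/2$. So a contract with nonnegative utility pays at most $2L$ for it, and the expected payment for outcome $0$ varies by at most $2LH/M\le\eps$ over $K$. Up to an error $\eps$ in the agent's objective, we can therefore ignore this payment.

\begin{proof}[Proof of Theorem~\ref{thm:outhard}]
Use the data of \eqref{eq:gap} and a Label Cover instance with soundness $\sigma$. Let $\xi:=\sqrt\sigma$, which we may take rational. The polytope $K$ consists of the nonnegative vectors $(y,w,z,s)$ with
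\[
y\le Y,\qquad w\le R(y),\qquad\sum_az_{u,a}\le y\ \ (u\in U),\qquad\sum_{v\in V}s_v\le1 .
\]
The reward is $w$. The cost is $y^p$ plus $\beta$ times the sum of the $p$-th powers of the other coordinates, with $\beta>0$ so small that this second part is at most $\eps$ on $K$. For $v\in V$ and $b\in\Sigma$ there is a signal with
\[
h_{v,b}:=\frac1{|E|}\sum_{e=uv\in E}\ \sum_{a:\,\pi_e(a)=b}z_{u,a}\ +\ \xi s_v .
\]
So effort $y$ lets the agent produce signals through $z$, while $s$ fakes all signals of one vertex without effort.

Consider a contract with nonnegative utility, success rate $\alpha$, and signal rates $\tau_{v,b}$. Write $\sum_{v,b}\tau_{v,b}h_{v,b}=Z(z)+S(s)$. The best response $(y,w,z,s)$ is $2\eps$-optimal for
\begin{equation}\label{eq:objective}
\alpha w+Z(z)+S(s)-y^p .
\end{equation}

Suppose that we have a no-instance, and let $m:=\max_v\sum_b\tau_{v,b}$. The maximum of $S$ is $\xi m$, and $s$ can be chosen independently of the other coordinates. So the payment is at least $\xi m-2\eps$. It is also at most $L$, which gives $m\le(L+2\eps)/\xi$. If $y,m>0$, then $z/y$ and $\tau/m$ define a random partial labeling that satisfies an expected fraction $Z(z)/(ym)$ of the edges. Hence, in all cases,
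\[
Z(z)\le\sigma ym\le\xi Y(L+2\eps)=:\eps' .
\]
Comparing with the points $(y',R(y'),0,s)$ shows that $y$ is $(2\eps+\eps')$-optimal for $\alpha R(y)-y^p$. The utility is at most $(1-\alpha)w$. This is at most $0$ if $\alpha>1$. Otherwise, Lemma~\ref{lem:stable} with $\Lambda=L$ bounds it by $\Lin(R)+\eta$, provided that $\eps$ and $\xi$ are small.

Suppose that we have a yes-instance, and fix a satisfying labeling. Let $\lambda:=p(y^*)^{p-1}$. Pay the rate $\lambda$ for each signal $(v,b)$ in which $b$ is the label of $v$, the rate $\alpha:=\sqrt\eps$ for success, and nothing else. For given $y$, the maximum of $Z$ is $\lambda y$, and the maximum of $S$ is $\xi\lambda$. By \eqref{eq:objective}, the best response has $w\ge R(y)-2\sqrt\eps$, and $y$ is $(2\eps+L\sqrt\eps)$-optimal for $\lambda y-y^p$. This function has the unique maximizer $y^*$. The utility is at least $(1-\sqrt\eps)w-\lambda y-\xi\lambda$. As $\eps,\xi\to0$, this tends to $R(y^*)-\lambda y^*=u^*$, uniformly in the instance.
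\end{proof}

\subsection{Polymatroids}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
We first show that \eqref{eq:program} is a relaxation. Let $x$ be the best response to $t$, and let $\ell(z):=T_t(z)-\langle x,z\rangle$. By the first-order conditions, $x$ maximizes the affine function $\ell$ over $K$. Put $\omega:=\ell(x)$, so that the objective of \eqref{eq:program} is the principal's utility $r(x)-T_t(x)$. It remains to check that $\ell\ge0$. If coordinate $e$ has a negative coefficient in $\ell$, then $x_e=0$, since $K$ is down-closed. For $z\in K$, let $z^-\in K$ keep these coordinates of $z$ and set the others to zero. Then $\ell(z)\ge\ell(z^-)=T_t(z^-)\ge0$.

The constraints of \eqref{eq:program} describe a rational polyhedron. They are separated by a membership test and linear optimization over $K$. For a polymatroid, these are submodular minimization and the greedy algorithm~\cite{GLS88}. So we can compute a feasible $(\hat x,\hat t,\omega)$ with value $u\ge\OPT-\delta$. If $u\le0$ or $\hat x=0$, the zero contract earns $r(0)\ge u$. Otherwise let
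\[
S:=\|\hat x\|^2,\qquad a:=\sqrt{r(\hat x)-S/5},\qquad b:=\sqrt{\omega/5+4S/25},\qquad\alpha:=b/a .
\]
Then $a^2-5b^2=u$, so $0<\alpha<1$. With $\gamma:=(1-\alpha)/5$, return the contract $t_j:=\alpha r_j+\gamma\hat t_j$.

Let $x$ be the best response to it, let $\iota:=\langle\hat x,x\rangle$, and now let $\ell(z):=T_{\hat t}(z)-\langle\hat x,z\rangle$. The principal's utility is $(1-\alpha)Q$, where $Q:=r(x)-(\ell(x)+\iota)/5$. The first-order condition in the direction of $\hat x$ reads
\[
\alpha\bigl(r(\hat x)-r(x)\bigr)+\gamma\bigl(\ell(\hat x)-\ell(x)\bigr)+\langle\gamma\hat x-x,\hat x-x\rangle\le0 .
\]
As $\ell(\hat x)\ge0$, it gives $\alpha(r(\hat x)-r(x))\le\gamma\ell(x)+(1+\gamma)\iota-\|x\|^2-\gamma S$. Add $\alpha(\ell(x)+\iota)/5$ to both sides. With $\ell(x)\le\omega$ and $\frac65\iota-\|x\|^2\le\frac9{25}S$, we get
\[
\alpha\bigl(r(\hat x)-Q\bigr)\le\frac{\ell(x)}5+\frac65\iota-\|x\|^2-\gamma S\le\frac\omega5+\frac9{25}S-\frac{1-\alpha}5S=b^2+\frac{\alpha S}5 .
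\]
So $Q\ge a^2-b^2/\alpha=a^2-ab$, and the utility is at least $(a-b)^2$. By \eqref{eq:square} with $\theta=1/5$, this is at least $\frac45u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apx}]
It is NP-hard to approximate the size of a minimum vertex cover in cubic graphs within some constant factor~\cite{AK00,ALMSS98}. Consider a cubic graph with $m$ edges whose minimum vertex cover has size $\nu m$, so that $1/3\le\nu\le1$. For every small $\eps>0$, we construct an instance with
\begin{equation}\label{eq:vc}
\OPT=3+(3-\nu)^2/64\pm O(\sqrt\eps),
\end{equation}
which proves the theorem.

There are activities $y,w\in[0,1]$. For every edge $e=uv$, there are three activities with $x_{e,u}+x_{e,v}+x_{e,0}\le1/m$. We call the first two \emph{good}. The reward is $y+2w$ plus the total good effort. The cost is $y^2/2$ plus separable quadratic terms in the other activities that sum to at most $\eps$. There is a signal with $h=y+\frac14\sum_ex_{e,0}$, whose rate we call $s$. For each vertex $v$, there is a signal with $h=\frac14\bigl(\sum_{e\ni v}x_{e,v}+w/m\bigr)$, whose rate we call $s_v$. With the success rate $\alpha$, the prices per unit of effort are
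\[
y:\ \alpha+s,\qquad w:\ 2\alpha+\frac1{4m}\sum_vs_v,\qquad x_{e,v}:\ \alpha+\frac{s_v}4,\qquad x_{e,0}:\ \frac s4 .
\]
For a contract with nonnegative utility, the best response is $2\eps$-optimal for the payment at these prices minus $y^2/2$. This objective separates over the parts of the polymatroid.

For the lower bound, let $\alpha:=\sqrt\eps$ and $s:=(3-\nu)/8$. Let $s_v:=s$ on a minimum vertex cover and $s_v:=0$ elsewhere. Up to $O(\sqrt\eps)$, the agent chooses $y=s$, $w=1$, and total good effort $1$. The utility is then $3+s-s^2-(1+\nu)s/4$ up to $O(\sqrt\eps)$, as in \eqref{eq:vc}.

For the upper bound, let $\pi:=\alpha+s$. If $\pi>1$, the activity $y$ earns the principal nothing, and the utility is at most $3$. So let $\pi\le1$. Then $y=\pi\pm O(\sqrt\eps)$. Put $d:=\max\{0,s/4-\alpha\}\le1$ and $C:=\{v:\alpha+s_v/4\ge s/4-\sqrt\eps\}$, and let $b$ edges have no endpoint in $C$. The total good effort on these edges is at most $2\sqrt\eps$. Up to $O(\sqrt\eps)$, the payment for the edge activities is at least $s/4$, and the payment for $w$ is at least $2\alpha+d|C|/m$. As $b+|C|\ge\nu m$, we have $b/m+d|C|/m\ge\nu d\ge\nu(s/4-\alpha)$. Up to $O(\sqrt\eps)$, the utility is therefore at most
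\[
3+\pi(1-\pi)-\frac s4-2\alpha-\nu\Bigl(\frac s4-\alpha\Bigr)
=3+\frac{3-\nu}4\,\pi-\pi^2-\frac{7-5\nu}4\,\alpha\le3+\frac{(3-\nu)^2}{64}.\qedhere
\]
\end{proof}

\subsection{Many agents and many outcomes}

\begin{proof}[Proof of Theorem~\ref{thm:both}]
Write $r(x)=r(0)+\sum_ir_i(x_i)$ with linear functions $r_i$, and let $u_i:=\max_{K_i}(r_i-2c_i)\ge0$. As for \eqref{eq:ub}, agent $i$ is paid at least $2c_i(x_i)$ in every equilibrium. So $\OPT\le r(0)+\sum_iu_i$. Pay only the agent with the largest $u_i$, using Theorem~\ref{thm:linear}. This earns at least $\frac34(r(0)+u_i)\ge3\OPT/(4n)$, up to the additive error.

Unless $\mathrm{NP}=\mathrm{ZPP}$, a maximum induced matching in a bipartite graph on $n'$ vertices cannot be approximated within the factor $(n')^{1-\eps}$ for any $\eps>0$~\cite{CLN13}. Take such a graph without isolated vertices. Each left vertex $i$ is an agent with $x_i\in[0,1]$ and cost $x_i^2/2$. The reward is $\sum_ix_i$. Each right vertex $j$ is a signal with $h_j(x):=\sum_{i\sim j}x_i$.

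Given an induced matching of size $k$, pay each matched agent the rate $1/2$ for its matched signal. These agents choose $x_i=1/2$, the others choose $0$, and the principal earns $k/4$.

Conversely, consider any contract and its equilibrium $x$. Let $j(i)$ minimize $h_j(x)$ among the neighbors of $i$, and let $\mu_i:=h_{j(i)}(x)\le r(x)$. Let $\pi_i$ be the sum of agent $i$'s rates for success and for its neighboring signals. A payment for outcome $0$ only discourages effort, so $x_i\le\pi_i$. The agent is paid at least $\pi_i\mu_i\ge x_i\mu_i$. The utility is thus at most $\sum_{i\in I}x_i$, where $I:=\{i:\mu_i<1\}$.

Sample each $i\in I$ independently with probability $x_i/2$, and keep it if it is the only sampled neighbor of $j(i)$. The edges $\{i,j(i)\}$ of the kept agents form an induced matching. Agent $i$ is kept with probability at least $(x_i/2)(1-\mu_i/2)\ge x_i/4$. The method of conditional expectations therefore finds an induced matching of size at least a quarter of the utility. A $\rho$-approximation for contracts thus gives a $\rho/16$-approximation for induced matchings.
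\end{proof}

\end{document}
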